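# Large deviations in the cat map: exact formula and proof of the dynamical phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Arnold's cat map have suggested that the rate function of the time average of $(y+z)/2$ is exactly linear near the edges of its support. We prove this. We also prove that the rate function is analytic between the linear pieces, that the transitions are of second order, and that two phases coexist on each linear piece. The proof rests on a formula for the scaled cumulant generating function that holds for every hyperbolic automorphism of the two-torus and every piecewise Hölder observable with polygonal discontinuities transverse to the eigendirections. The transition is caused by orbits that start exponentially close to a periodic point on a discontinuity.

*Introduction.*— A chaotic orbit is determined by its starting point, so a rare value of a time average always comes from a rare initial condition. The probabilities of such values are encoded in a rate function $I(a)$. A singularity of $I$, or dynamical phase transition (DPT), signals that the responsible initial conditions change in kind. For mixing uniformly hyperbolic maps and Hölder observables, $I$ is analytic inside its support and no DPT occurs [2,3].

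Smith [1] nevertheless found evidence of a DPT for
$$T(y,z)=(y+z,\;y+2z)\bmod 1,\qquad g(y,z)=(y+z)/2,\tag{1}$$
where $g$ is discontinuous on the torus. Simulations of orbits of length 10 indicated that $I$ is linear on $[0,a_c]$, with $a_c\simeq0.3$ and slope $\simeq-4.7$. They also gave $I(0)=4\ln\varphi$, where $\varphi$ is the golden ratio. Smith interpreted this as a second-order transition with phase coexistence.

Tilted cat-map dynamics was later studied numerically, with the large-deviation principle (LDP) taken as an assumption [4]. A DPT of a different type was found for an unbounded observable of interval maps [5]. On the rigorous side, Leplaideur and Saussol [6] proved an LDP for returns to a non-Markov set. It covers the full range when no invariant measure charges the boundary of the set, and a neighborhood of the mean under a weaker hypothesis. In (1), a fixed point lies on the discontinuity and the transition is far from the mean. To our knowledge, it has not been proved to exist.

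We work in the following class. $T$ is a hyperbolic automorphism of the two-torus, with eigenvalues of modulus $\Lambda^{\pm1}$ and Lyapunov exponent $\chi=\ln\Lambda>0$. The unit square is cut into finitely many convex polygons, with no side parallel to an eigenvector. Observables are Hölder inside each polygon. For a uniformly distributed point $x$, we put
$$S_Ng=\sum_{i=0}^{N-1}g(T^ix),\qquad A=S_Ng/N .$$
The LDP is meant in the usual sense of bounds for open and closed sets.

In this Letter we express $I$ by an exact variational formula throughout this class, and use it to prove Smith's picture for (1). Longer proofs are in the Supplemental Material (SM).

*Theoretical framework.*— Let $\Gamma$ be the union of the sides of the polygons. A point is *regular* if its orbit avoids $\Gamma$. An invariant probability measure $\mu$ is *regular* if $\mu(\Gamma)=0$. A periodic orbit that meets $\Gamma$ is a *singular cycle*. With $h$ denoting entropy, define
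$$P(f)=\sup_{\mu\ \rm regular}[h(\mu)+\mu(f)]-\chi,\qquad \beta(f)=\sup_{\mu\ \rm regular}\mu(f).\tag{2}$$

Let $q$ lie on a singular cycle and let $e$ be an eigenvector. The limits $\lim_{r\downarrow0}f(T^i(q+re))$ form a periodic sequence in $i$. We call its mean a *ray average*, stable or unstable according to $e$. Let $v(f)$ be the supremum of $\beta(f)$ and all ray averages of $f$.

Let $b_-$ and $b_+$ be the infimum and supremum of $\mu(g)$ over regular measures. Let $a_-$ and $a_+$ be the corresponding extremes when the ray averages of $g$ are included. We abbreviate $P(kg)$ to $P(k)$, and similarly for $\lambda$ below.

**Theorem 1.** *Let $f,g$ be observables in the class above.*

*(a) The limit $\lambda(f)=\lim_N N^{-1}\ln\langle e^{S_Nf}\rangle$ exists and equals $\max\{P(f),\,v(f)-2\chi\}$. In particular,*
$$\lambda(k)=\max\{P(k),\ ka_--2\chi,\ ka_+-2\chi\}.\tag{3}$$

*(b) $A$ obeys an LDP with rate function $I(a)=\sup_k[ka-\lambda(k)]$.*

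*(c) If $P(f)>\beta(f)-\chi$, then $k\mapsto P(f+kg)$ is real analytic near $k=0$. Its second derivative at $0$ is positive unless it is affine near $0$.*

The term $2\chi$ has a simple origin. A visit to within $\Lambda^{-L}$ of a cycle has probability of order $\Lambda^{-2L}$. In the middle of an orbit, the visit takes $L$ steps along a stable ray and $L$ steps along an unstable one, so it costs $\chi$ per step. At the start of an orbit, the approach happens at negative times and is not counted. The cost is then $2\chi$ per step, but only the unstable ray contributes to $A$.

Equation (3) has the form found by Makarov and Smirnov for rational maps with exceptional periodic orbits [7]. Linear tails produced by unbounded boundary terms are also familiar from heat fluctuations [8].

The theorem gives a dichotomy at each edge of the support $[a_-,a_+]$. If $a_-=b_-$, then $I(a_-)\le\chi$, because $P(k)\ge kb_--\chi$. If $a_-<b_-$, then $P(k)-ka_-$ has slope at least $b_--a_->0$. It therefore equals $-2\chi$ at a unique $k_c<0$, and
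$$I(a)=2\chi+k_c(a-a_-)\quad\text{for } a_-\le a\le a_c:=P'(k_c+),\tag{4}$$
where $a_c\ge b_-$. The upper edge is analogous.

*Applications.*— We now turn to (1), for which $\chi=2\ln\varphi$ and $\Gamma=\{y=0\}\cup\{z=0\}$.

**Theorem 2.** *For the map and observable (1), the following hold.*

*(a) $P(k)$ is real analytic with $P''>0$ on all of $\mathbb R$, and*
$$\lambda(k)=\max\{P(k),\,-4\ln\varphi,\,k-4\ln\varphi\}.$$

*(b) Define $k_c$ by $P(k_c)=-4\ln\varphi$, and put $a_c=P'(k_c)$. Then $I(a)=I(1-a)$ and*
$$I(a)=4\ln\varphi+k_ca\qquad(0\le a\le a_c).$$
*On $(a_c,1-a_c)$, $I$ is the Legendre transform of $P$, and it is analytic and strictly convex. At $a_c$, $I'$ is continuous and $I''$ jumps from $0$ to $1/P''(k_c)$. Moreover,*
$$-5.16<k_c<-4.56,\qquad 1/4<a_c<0.43.$$

*(c) There is a probability measure $\mu_c$ on the closed square with the following property. Fix $0<a\le a_c$, condition on $|A-a|<\eta$, and let $N\to\infty$ and then $\eta\to0$. Then, in probability,*
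$$\frac1N\sum_{i<N}\delta_{T^ix}\to\Big(1-\frac a{a_c}\Big)\delta_{(0,0)}+\frac a{a_c}\mu_c,\qquad -\frac{\ln \operatorname{dist}(x,0)}{\chi N}\to1-\frac a{a_c},$$
*where the distance is taken on the torus.*

Part (c) confirms the superposition proposed in [1], as a statement about time averages. It also shows that the stretch near the fixed point comes at the start of the orbit. We prove (a) and (b) here, and (c) in the SM.

As noted in [1], $T=F^2$ for the Fibonacci map $F(y,z)=(z,y+z)\bmod 1$. Write $F^ix=(w_i,w_{i+1})$, so that
$$w_{i+1}=w_i+w_{i-1}-c_i,\qquad c_i\in\{0,1\}.$$
Summing shows that $2NA$ differs from $\sum_{i=1}^{2N}c_i$ by less than 1. Thus $A$ is asymptotically the frequency of the *carries* $c_i=1$. The carries form a linear code in the sense of [9], since the unique bounded solution of the recursion is
$$\sqrt5\,w_i=u_i-s_i,\qquad u_i=\sum_{j\ge0}\varphi^{-j}c_{i+j},\quad s_i=-\sum_{j\ge1}(-\varphi)^{-j}c_{i-j}.\tag{5}$$

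Averaging $\mu$ with its image under $F$ preserves regularity, entropy and $\mu(g)$. Hence, with $\xi=e^{k/2}$,
$$P(k)=2\sup_\mu\,[h_F(\mu)+\mu(c)\ln\xi]-\chi,\tag{6}$$
where the supremum is over regular $F$-invariant measures. We bound it from both sides using the blocks
$$B(m,n)=(10)^m\,11\,0^{\,n-2m-2},$$
which have length $n$ and contain $m+2$ carries.

First we show that long runs of zeros must be preceded by carries. On a regular orbit, suppose that $c_0=1$ and $c_1=\dots=c_L=0$, with $L\ge3$. Let $F_j$ denote the Fibonacci numbers. Then $w_1<w_0$ and $w_{L+1}=F_{L+1}w_1+F_Lw_0<1$. Going backward,
$$w_{-j}\equiv(-1)^j(F_{j+1}w_0-F_jw_1)\pmod 1 .$$
The bracket lies in $(0,1)$ for $1\le j\le L-1$. For these $j$, therefore, $w_{-j}$ equals the right side if $j$ is even, and the right side plus 1 if $j$ is odd. Substitution in the recursion shows that, for $1\le j\le L-2$, $c_{-j}=1$ exactly when $j$ is odd.

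Consequently, every regular itinerary with carries in both time directions splits into the phrases
$$1,\quad 10,\quad 100,\quad B(m,4m+5),\quad B(m,4m+6)\qquad(m\ge0).$$
Each phrase has carry density above $1/4$, so $b_-\ge1/4$.

The periodic itinerary of a ray obeys the same rule, since each finite piece of it occurs on a regular orbit. Every ray average is thus at least $1/4$, unless there are no carries at all. That happens only on the unstable ray leaving the corner $(0,0)$, whose average is $0$. Hence $a_-=0$.

Give a phrase the weight $\xi^{\rm carries}\zeta^{\rm length}$. The total weight of the phrases above is
$$Q_+(\xi,\zeta)=\xi(\zeta+\zeta^2+\zeta^3)+H(\zeta^5+\zeta^6),\qquad H=\frac{\xi^2}{1-\xi\zeta^4}.$$
Let $\zeta_+<\xi^{-1/4}$ be the positive root of $Q_+=1$. By Abramov's formula and Gibbs' inequality, the supremum in (6) is at most $-\ln\zeta_+$.

Next we construct many allowed itineraries. Concatenate blocks $B(m,n)$ with $n\ge4$ and $n-4m\in\{3,4,5\}$. Allow also $n-4m=6$ directly after a block of odd length.

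For a block on the sites $0,\dots,n-1$, put $X=s_0+1/\varphi$ and $Y=u_n$. Equation (5) gives, inside the block,
$$\sqrt5\,w_i=\sqrt5\;\mathbf 1[i\text{ even},\ i\le2m]+\varphi^{i-n}Y-(-\varphi)^{-i}X,\tag{7}$$
together with
$$u_0=\varphi+\varphi^{-n}Y,\qquad X_{\rm next}=\varphi^{-1}+(-\varphi)^{-n}X.$$
Since all lengths are at least 4, these recursions give $\varphi<Y<1.9$ and $0.51<X<0.73$. They also give $X<1/\varphi$ after a block of odd length.

By (7), all $w_i$ in the block lie in $(0,1)$ provided that
$$\varphi^{\,n-4m-4}<Y/X<\varphi^{\,n-4m}.$$
The two inequalities come from $i=2m+2$ and $i=2m$, and the remaining constraints follow from $X+Y<\sqrt5\,\varphi$. We always have $\varphi<Y/X<\varphi^3$, and $Y/X>\varphi^2$ after an odd block. So every such concatenation is the itinerary of a regular orbit.

The concatenation can be parsed uniquely, since each block contains exactly one $11$ and ends with the zeros that follow it. Join each block with $n-4m=6$ to its predecessor. This gives freely concatenable phrases of total weight
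$$Q_-(\xi,\zeta)=H\zeta^4+\big[H(\zeta^3+\zeta^5)-\xi^2\zeta^3\big](1+H\zeta^6).$$
This weight diverges as $\zeta\uparrow\xi^{-1/4}$, so $Q_-=1$ has a positive root $\zeta_-<\xi^{-1/4}$. Choosing phrases independently, with their weights as probabilities, gives a regular measure for which the bracket in (6) equals $-\ln\zeta_-$. Therefore
$$\frac k4-\chi<-2\ln\zeta_--\chi\le P(k)\le-2\ln\zeta_+-\chi.\tag{8}$$

Letting $k\to-\infty$ shows that $b_-=1/4$. The first inequality in (8) is then the hypothesis of Theorem 1(c) for every $k<0$. The hypothesis is trivial at $k=0$. The symmetry $x\mapsto-x$, which gives $P(k)=P(-k)+k$, extends it to $k>0$. So $P$ is analytic on $\mathbb R$. Its limiting slopes are $1/4$ and $3/4$, so it is not affine, and $P''>0$ everywhere.

Equations (3) and (4) now give all of (a) and (b) except the numerical bounds. The critical value $P=-4\ln\varphi$ corresponds to $\zeta=\varphi$ in (8). Substitution gives
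$$Q_+(0.076,\varphi)=0.993\ldots<1,\qquad Q_-(0.102,\varphi)=1.024\ldots>1 .$$
Hence $2\ln0.076<k_c<2\ln0.102$. Finally, strict convexity gives $a_c>1/4$, and $I(a_c)>0$ gives $a_c<4\ln\varphi/|k_c|<0.43$. The numerical estimates of [1] lie within these bounds.

*Discussion.*— The transition in (1) is a competition between the bulk of the orbit and its beginning. Regular invariant measures sustain only averages between $1/4$ and $3/4$, while orbits that start at a corner of the square reach $0$ and $1$. The linear pieces of $I$ are the tangents from these two extreme points to the bulk rate function.

A discontinuity alone does not force this transition. For the same map with $g=y$, both a stable and an unstable ray at the origin have average $0$. Then $a_-=b_-=0$ by (S2) below, and the edge falls on the other side of the dichotomy.

We have not obtained closed forms for $k_c$ or $a_c$. For general observables, we have also not excluded that $P$ itself becomes affine at large $|k|$, where the hypothesis of Theorem 1(c) would fail.

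## Supplemental Material

### Coding and singular cycles

We use three standard facts.

1. **Markov coding** [10]. $T$ is a finite-to-one factor of a mixing subshift of finite type $(\Sigma,\sigma)$, and Lebesgue measure is the image of the Parry (Markov) measure. A word on $[-r,r']$ has probability $\asymp\Lambda^{-r-r'}$. It codes a parallelogram with stable side $\asymp\Lambda^{-r}$ and unstable side $\asymp\Lambda^{-r'}$. Distinct words on the same window code parallelograms with disjoint interiors. Invariant measures lift with the same entropy.
2. **Subadditive variational principle** [11]. Suppose that $\Psi_n$ depends on the symbols in $[0,n)$ and that $\Psi_{n+m}\le\Psi_n+\Psi_m\circ\sigma^n$. Then
$$\lim_n \frac1n\ln\sum_{\rm words}e^{\Psi_n}=\sup_{\nu\ \rm ergodic}\Big[h(\nu)+\lim_n\frac{\nu(\Psi_n)}n\Big].$$
3. **Empirical measures** [3]. Under the Parry measure, the empirical measure at time $n$ lies in any given neighborhood of an invariant $\nu$ with probability at least $e^{-n(\chi-h(\nu))-o(n)}$.

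We measure distance $d$ by the maximum of the eigencoordinates, so $T^{\pm1}$ are $\Lambda$-Lipschitz. The Hölder exponent is $\alpha$. Constants $K$ do not depend on $n$, and they depend on the cutoff $R$ only when written $K_R$. For $\omega\in\Sigma$, let $f_r^-(\omega)$ and $f_r^+(\omega)$ be the infimum and supremum of $f$ over the regular points of the parallelogram coded by $\omega_{-r}\dots\omega_r$. Approximation from both sides and the next recurrence argument follow [6].

A side $\gamma$ of a polygon is not parallel to $T^{-j}\gamma$ for $j\ge1$, so $\gamma\cap T^{-j}\gamma$ is finite. By Poincaré recurrence, nonatomic invariant measures are regular, and every other nonregular ergodic measure is carried by a singular cycle. Also, only finitely many cycles spend more than a given positive fraction of their time on $\Gamma$. Indeed, such a cycle meets some $\gamma\cap T^{-j}\gamma$ with $j$ bounded.

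For a singular cycle $O$ and a small $\delta$, set
$$D_O(x)=\max\{0,\ \log_\Lambda(\delta/d(x,O))\}.$$
Suppose that a regular orbit stays within $\delta$ of $O$ at times $0,\dots,n$. Its distance from $O$ is $\max(\Lambda^i|u|,\Lambda^{-i}|s|)$, where $(u,s)$ is the initial displacement. This distance decreases for a time
$$j=\tfrac12\,[n+D_O(T^nx)-D_O(x)]$$
and then increases.

The angle between the displacement and the stable axis (before time $j$) or the unstable axis (after it) is $O(\Lambda^{-2|i-j|})$. Apart from boundedly many steps, the orbit is therefore in the same polygon as the corresponding ray. The Hölder errors form two geometric series. Thus
$$S_nf=j\,(\text{stable ray average})+(n-j)\,(\text{unstable ray average})+O(1),\tag{S1}$$
where the signs of $s$ and $u$ select the rays.

Let $f^s_O$ and $f^u_O$ be the largest stable and unstable ray averages at $O$. We claim that
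$$e_O:=\tfrac12(f^s_O+f^u_O)\le\beta(f).\tag{S2}$$
Take a point with $|u|=|s|=\delta\Lambda^{-L}/2$, with signs that select these two rays. For suitable $K$, its word on $[-L-K,L+K]$ determines $u$ and $s$ within a factor 2. By (S1), the sum of $f$ over the times $[-L,L)$ is $2Le_O+O(1)$ on the whole cylinder.

Repeat this word, separating the copies by one of two connecting words of fixed length, chosen independently at random. The resulting stationary measure is nonatomic, hence regular, and has mean $e_O+O(1/L)$. This proves (S2).

### Bulk estimates

Fix $f$ and $\varepsilon>0$, and write $P=P(f)$, $\beta=\beta(f)$. Let $\mathcal O$ be a finite set of singular cycles containing the origin. We require it to contain every cycle whose fraction of time on $\Gamma$, multiplied by $\sup f-\inf f$, exceeds $\varepsilon$. Take $\delta$ small enough that an orbit cannot jump between the $\delta$-neighborhoods of different cycles in $\mathcal O$. Define
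$$U=\sum_{O\in\mathcal O}\tfrac12(f^u_O-f^s_O)\,D_O,\qquad \tilde f=f+U\circ T-U .$$
Although $U$ may be unbounded, $\tilde f$ is bounded, since $|D_O\circ T-D_O|\le1$. By (S1), any passage within $\delta$ of $O\in\mathcal O$ satisfies
$$S_n\tilde f\le ne_O+K.\tag{S3}$$

For a word on $[0,n)$, let $\Psi_n$ be the supremum of $S_n\tilde f$ over its regular points. This sequence is subadditive. We claim that
$$Z_n:=\Lambda^{-n}\sum_{\rm words}e^{\Psi_n}\le Ke^{n(P+2\varepsilon)},\qquad \Psi_n\le n(\beta+2\varepsilon)+K.\tag{S4}$$

Let an ergodic $\nu$ project to $\mu$, and fix $m$. Up to $O(m)$, $S_n\tilde f$ equals $m^{-1}\sum_{i<n}S_m\tilde f\circ T^i$. Bound each term by $(S_m\tilde f)^+_r$, and let $n\to\infty$ and then $r\to\infty$. This gives
$$\lim_n\frac{\nu(\Psi_n)}n\le\frac1m\,\mu\big(\overline{S_m\tilde f}\big),$$
where the bar denotes the upper limit along regular points. There are three cases.

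- If $\mu$ is regular, $\tilde f$ is continuous almost everywhere. Taking $m=1$ gives the bound $\mu(\tilde f)=\mu(f)$, since a bounded difference $U\circ T-U$ has zero mean.
- If $\mu$ is carried by $O\in\mathcal O$, then (S3) and $m\to\infty$ give the bound $e_O\le\beta$.
- If $\mu$ is carried by another singular cycle $O$, then $U$ is continuous near $O$. The limiting values of $f$ differ from those along a ray only at times on $\Gamma$. This gives the bound $e_O+\varepsilon\le\beta+\varepsilon$.

Cycles have zero entropy, and $P+\chi\ge\beta$. Fact 2 therefore gives the first part of (S4). Applied to $t\Psi_n$ with $t\to\infty$, it gives the second.

We need one more observation. The parallelogram of a word on $[0,n)$ has a stable side of order 1 at time $0$, and an unstable side of order 1 at time $n$. The fraction of its area on which some $D_O$ exceeds $L$ at either time is therefore $O(\Lambda^{-L})$. Hence every word has a regular point at which $U$ is bounded at both times, and at that point
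$$S_nf\le\Psi_n+K.\tag{S5}$$

### Proof of Theorem 1(a) and (b)

We first show that
$$\langle e^{S_nf}\rangle\le K\sum_{O,O'\in\mathcal O}\ \sum_{\ell+\ell'\le n}e^{\ell(f^u_O-2\chi)+\ell'(f^s_{O'}-2\chi)+(n-\ell-\ell')(P+2\varepsilon)}.\tag{S6}$$
Let $L$ and $L'$ be the integer parts of $\max_{\mathcal O}D_O$ at $x$ and at $T^nx$. Let $O$ and $O'$ be cycles that attain these maxima.

Suppose that $L+L'\le n$, and take $\ell=L$, $\ell'=L'$. Apply (S3) to the first $\ell$ and last $\ell'$ steps in
$$S_nf=S_n\tilde f+U(x)-U(T^nx).$$
This yields
$$S_nf\le\ell f^u_O+\ell'f^s_{O'}+\Psi_{n-\ell-\ell'}\circ\sigma^\ell+K.$$
There are at most $K$ possibilities for the symbols on $[-\ell,\ell]$ and $[n-\ell',n+\ell']$. Each word on $[-\ell,n+\ell']$ has probability at most $K\Lambda^{-n-\ell-\ell'}$. Summing over the middle word with (S4) gives the corresponding term of (S6).

Suppose instead that $L+L'>n$. Then the whole orbit segment is a single passage near $O=O'$, and in (S1) we have $n-j<D_O(x)$ and $j<D_O(T^nx)$. Take $\ell=\lfloor n-j\rfloor$ and $\ell'=n-\ell$. The word on $[-\ell,n+\ell']$ has at most $K$ possibilities, so these points have probability at most $K\Lambda^{-2n}$. Equation (S1) again gives the corresponding term.

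This proves (S6). Since $\varepsilon$ is arbitrary, the upper bound in (a) follows.

For the lower bounds, fix a regular $\mu$, a ray average $\bar g$ of $g$, a number $\theta\in[0,1]$ and $\eta>0$. We claim that
$$\mathbb P\big(|A-\theta\bar g-(1-\theta)\mu(g)|<\eta\big)\ge e^{-N[2\chi\theta+(1-\theta)(\chi-h(\mu))]-o(N)}.\tag{S7}$$

Suppose that the ray is unstable, and let $L=\lfloor\theta N\rfloor$. Prescribe the word on $[-L-K,L+K]$ of the point on the ray at distance $\delta\Lambda^{-L}/2$ from the cycle. This has probability $\asymp\Lambda^{-2L}$, and it forces $S_Lg=L\bar g+O(1)$.

For large $r$, the means of $g_r^\pm$ under a lift of $\mu$ are both close to $\mu(g)$, because $\mu(\Gamma)=0$. Fact 3 then controls the sums of both $g_r^\pm$, and hence of $g$, over the remaining steps. By mixing, joining the two prescriptions across a bounded gap costs only a constant factor. For a stable ray, place the prescribed word at the end of the orbit. This proves (S7).

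Taking $g=f$ and $\theta=0$ or $1$ gives the lower bound in (a). The upper bound in (b) is Chernoff's inequality.

For $a$ at or below the Lebesgue mean of $g$, only $k\le0$ matters in the Legendre transform of (3). There, $I$ is the lower closed convex envelope of the points $(\mu(g),\chi-h(\mu))$ and the point $(a_-,2\chi)$. If $a_-=b_-$, the last point is redundant. Otherwise $a_-$ is a limit of ray averages. The points $(\mu(g),\chi-h(\mu))$ form a convex set, so (S7) gives the lower bound in (b). Values above the mean are treated in the same way.

### Proof of Theorem 1(c)

We use a regeneration expansion of the type introduced for one-dimensional Gibbs states by Lalley and Berbee [12]. Put
$$V_r(k)=f_r^-+k\,g_r^--(g_r^+-g_r^-).$$
For real $|k|\le1$, this increases with $r$ and converges to $f+kg$ at regular points. Fix a cutoff $R\ge1$, and define
$$G_n(k)=\Big\langle\exp\sum_{i=0}^{n-1}V_{\rho_i}(k)\circ\sigma^i\Big\rangle,\qquad\rho_i=R+\min(i,n-1-i).$$
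The exponent depends only on the symbols in $[-R,n+R)$.

For real $|k|\le1$,
$$\lim_n n^{-1}\ln G_n(k)=P(f+kg).\tag{S8}$$
The upper bound follows from (S4) and (S5), applied to $f+kg$. For the lower bound, note that $\rho_i\ge r$ at all but $2r$ sites. The variational principle for the finite-range potential $V_r$ gives a lower bound $h(\mu)+\mu(V_r)-\chi$ for every lifted regular $\mu$. Now let $r\to\infty$.

**Renewal equation.** Expand each factor as
$$e^{V_{\rho_i}}=e^{V_R}+\sum_{r=R+1}^{\rho_i}\Delta_r,\qquad\Delta_r=e^{V_r}-e^{V_{r-1}}.$$
A term of the expansion assigns a radius $r_i\ge R$ to each site. Say that site $i$ links all sites within distance $r_i-R$ of it. This divides the sites into consecutive clusters. The weight of a cluster $[j,j')$ depends only on the symbols in $[j-R,j'+R)$.

Define the state at a cut $j$ to be the word on $[j-R,j+R)$. Let $M_\ell(k)$ be the matrix of expected total weights of single clusters of length $\ell$, conditioned on the initial state and restricted to a given final state. The Markov property gives, for small $\zeta$,
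$$\sum_{n\ge0}G_n(k)\zeta^n=p^{\mathsf T}\big(1-M(k,\zeta)\big)^{-1}\mathbf 1,\qquad M=\sum_{\ell\ge1}M_\ell(k)\zeta^\ell.\tag{S9}$$
Here $p>0$ is the stationary distribution of states. For real $|k|\le1$, all $M_\ell$ are nonnegative and $M_1$ is primitive.

**Long clusters are rare.** Let $\kappa=\min(P+\chi-\beta,\ \alpha\chi)>0$. We show that, for large $R$, entrywise,
$$M_\ell(0)\le K_R\,e^{\ell(P-\kappa/24)}.\tag{S10}$$

In a cluster of length $\ell\ge2$, the windows $[i-r_i,i+r_i]$ with $r_i>R$ cover all sites. A minimal subcover splits into two families, each consisting of disjoint windows. One of them, $\mathcal F$, has total length at least $\ell/2$, so $\sum_{\mathcal F}r_i\ge\ell/6$. Fix $\mathcal F$ and sum freely over all other radii. By positivity this gives an upper bound, and it restores the factors $e^{V_{\rho_i}}$ at those sites.

At a site of $\mathcal F$ with radius $r$, we have
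$$\Delta_r\le e^{V_{\rho_i}}\min(1,E_r),\qquad E_r=V_r(0)-V_{r-1}(0).$$
Call the window *singular* if its central parallelogram of radius $r-1$ meets $\Gamma$. Otherwise $E_r\le K\Lambda^{-\alpha r}$. By (S5), the contribution of $\mathcal F$ is at most
$$K_R\,\Lambda^{-n}\sum_{\rm words}e^{\Psi_n}\prod_{\mathcal F}\big(\mathbf 1_{\rm singular}+K\Lambda^{-\alpha r_i}\big),\qquad n=\ell+2R.$$

*The left half of a singular window determines its right half up to $K$ choices.* Indeed, the left half codes a strip of width $O(\Lambda^{-r})$ along the unstable direction. By transversality, $\Gamma$ meets this strip in boundedly many sets of diameter $O(\Lambda^{-r})$. Each of these meets boundedly many of the parallelograms obtained by adding a right half.

Expand the product, and cut the word at the ends of the singular right halves. Use subadditivity of $\Psi$ and sum from right to left. By (S4), a singular right half contributes at most $K\Lambda^{-r}e^{r(\beta+2\varepsilon)}$. Any other piece, of length $j$, contributes at most $Ke^{j(P+2\varepsilon)}$. The contribution of $\mathcal F$ is therefore at most
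$$K_R\,e^{\ell(P+2\varepsilon)}\prod_{\mathcal F}Ke^{-\kappa r_i}.$$
Summing over $\mathcal F$ gives
$$M_\ell(0)\le K_R\,e^{\ell(P+2\varepsilon-\kappa/12)}\Big(1+K\sum_{r>R}e^{-\kappa r/2}\Big)^{\ell}.$$
Take $\varepsilon=\kappa/72$, and then take $R$ so large that the bracket is at most $e^\varepsilon$. This proves (S10).

**Analyticity.** We have $V_r(k)-V_{r-1}(k)=E_r+kE_r'$ with $0\le E_r'\le E_r\le K$. For complex $|k|\le1$, this implies $|\Delta_r(k)|\le e^{K|k|}\Delta_r(0)$. The same bound holds for $e^{V_R}$. Hence
$$|M_\ell(k)|\le e^{K|k|\ell}M_\ell(0).$$
By (S10), $M$ is analytic for small $|k|$ and $|\zeta|<e^{-P+\kappa/48}$.

For small real $k$, (S8) shows that the series (S9) has radius of convergence $\zeta(k)=e^{-P(f+kg)}$, which lies inside this domain. The Perron eigenvalue of $M(k,\zeta)$ must therefore equal 1 at $\zeta=\zeta(k)$. This eigenvalue is simple and has a positive $\zeta$-derivative. The implicit function theorem shows that $\zeta(k)$ is analytic, and so is $\Pi(k):=P(f+kg)$.

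**Strict convexity.** We use Marcinkiewicz's argument [13]. The function (S9) has a pole at $\zeta(k)$. Its residue is nonzero at $k=0$, and hence for small complex $k$. Since $|G_n(k)|\le G_n(\operatorname{Re}k)$, the series converges for $|\zeta|<\zeta(\operatorname{Re}k)$. Therefore
$$\operatorname{Re}\Pi(k)\le\Pi(\operatorname{Re}k).$$
If $\Pi$ is not affine, let $bk^m$ be its first nonzero Taylor term of order $m\ge2$. Convexity gives $b>0$. If $m\ge3$, the choice $k=te^{2\pi i/m}$ with small $t>0$ gives
$$\operatorname{Re}\Pi(k)-\Pi(\operatorname{Re}k)=bt^m\big[1-\cos^m(2\pi/m)\big]+O(t^{m+1})>0,$$
a contradiction. Hence $m=2$. ∎

### Phase coexistence

We prove Theorem 2(c). For Lipschitz $\psi$ on the closed square, Theorem 1(c) allows us to define
$$\mu_c(\psi)=\partial_\tau P(k_cg+\tau\psi)\big|_{\tau=0}.$$
Convexity of $P$ makes this functional linear. It is positive and normalized, so it is a probability measure. Also $\mu_c(g)=a_c$.

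Given $\psi$, put
$$\hat\psi=\psi-\psi(0,0)-\frac{\mu_c(\psi)-\psi(0,0)}{a_c}\,g,$$
so that $\hat\psi(0,0)=\mu_c(\hat\psi)=0$. Apart from the unstable ray at $(0,0)$, all rays and all regular measures give $g$ a mean of at least $1/4$. Thus $v(k_cg+\tau\hat\psi)=0$ for small $\tau$, and Theorem 1 gives
$$\lambda(k_cg+\tau\hat\psi)=-2\chi+O(\tau^2).$$
Since $I(a)=2\chi+k_ca$, Chernoff's inequality yields, for $t>0$ and small $\tau>0$,
$$\mathbb P\big(|A-a|<\eta,\ |S_N\hat\psi|>tN\big)\le e^{-N[I(a)+\tau t-O(\tau^2)-|k_c|\eta]+o(N)} .$$
The conditioning event has probability at least $e^{-NI(a)-o(N)}$. Choosing $\tau$ small and then $\eta$ small shows that $S_N\hat\psi/N\to0$ conditionally. This is the first limit in (c).

For the second limit, use (S6) with $f=kg$ and $k$ near $k_c$. Write $D_0$ for $D_O$ at the origin, where $f^u_O=0$. Every other $f^u_O$, and every $f^s_O$, is at most $k/4$. By (8), their rates in (S6) are below $P(k)$.

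On the event $D_0(x)\le\theta N$, the terms of (S6) that start at the origin have $\ell\le\theta N$. For $k<k_c$ we have $P(k)<-2\chi$, and so
$$\big\langle e^{kNA};\,D_0(x)\le\theta N\big\rangle\le e^{N[-2\chi\theta+(1-\theta)P(k)]+o(N)}.$$
For $k>k_c$, the same bound holds on the event $D_0(x)\ge\theta N$. There the first case in the proof of (S6) has $\ell\ge\theta N-1$, and the second case contributes at most $KN\Lambda^{-2N}$.

Intersect either event with $|A-a|<\eta$, and write $k=k_c+\tau$. The exponential rate of the resulting probability is at most
$$-I(a)+\tau\,[(1-\theta)a_c-a]+O(\tau^2)+O(\eta).$$
Take $\tau<0$ when $\theta<1-a/a_c$, and $\tau>0$ when $\theta>1-a/a_c$. In both cases the event has exponentially small conditional probability. Hence $D_0(x)/N\to1-a/a_c$, which is the second limit. ∎
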